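\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}
\newcommand{\LL}{\operatorname{LL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cont}{\operatorname{cont}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\sP}{\mathcal P}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Bounding Loewy lengths]{Bounding Loewy lengths for symmetric groups and general linear Lie algebras in a fixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a prime $p$, and put $\gamma=\log 2/(2\log(p^2+1))$. We prove that every $p$-block of weight $w$ of a symmetric group has Loewy length at least $2^{w^\gamma/6}$. With an elementary upper bound, this shows that the logarithm of the Loewy length lies between two positive powers of $w$, uniformly over all blocks of large weight. Lower bounds of the same stretched exponential form follow for Specht modules, for layers of their Jantzen filtrations, and for the restricted enveloping algebra of $\mathfrak{gl}_N$. The proof alternates the tensor product theorems of Steinberg and Donkin, on the two sides of Ringel duality. Each round squares the length of a chain of submodules, while the partitions involved grow by only a bounded factor. An appendix proves the case of Donkin's theorem that is needed, for all primes.
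\end{abstract}

\maketitle

\section{Introduction and discussion}

The Loewy length $\LL(B)$ of a finite dimensional algebra $B$ is the least $s$ for which $(\rad B)^s=0$. When $B$ is a block of a finite group in characteristic $p$, it is an old problem to estimate $\LL(B)$ from a defect group of $B$; see \cite{KKS} and \cite{EL} for the history. For a block of a symmetric group $\Sym_n$, the defect group is determined by $p$ and the weight $w$ of the block. The problem is then to find how fast $\LL(B)$ grows with $w$.

Most of what has been published concerns small weights. For $w<p$, where the defect groups are abelian, Martin conjectured that all projective indecomposable modules have Loewy length $2w+1$. This was verified by Scopes \cite{S2} for $w=2$ and by Tan \cite{T} for $w=3$. For $w\geq p$ there are explicit calculations, which Craven \cite{Cr} has carried as far as $n=12$. A general theorem of Oppermann \cite{O} says that $\LL(B)$ exceeds the $p$-rank of a defect group, and so gives a lower bound linear in $w$. We know of no published lower bound which grows faster than linearly for fixed $p$. The evident upper bounds, which come from dimensions, are more than exponential in $w$.

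The main result of this paper, Theorem \ref{main}, shows that the upper bounds are of the right general kind. For every prime $p$, and for \emph{every} $p$-block $B$ of weight $w\geq1$ of a symmetric group,
\[
2^{\,w^\gamma/6}\ \leq\ \LL(B)\ \leq\ (p^4w^2)!\,,\qquad\text{where}\quad
\gamma=\frac{\log 2}{2\log(p^2+1)}.
\]
Thus, for fixed $p$, the order of magnitude of $\log\log\LL(B)$ is $\log w$, whatever the $p$-core of $B$. The lower bound is the new part; the upper bound is immediate from Scopes' reduction \cite{S1}. We do not determine the exact exponent; see Remarks \ref{final}.

The long chains of submodules are first built for general linear groups, inside the tensor product $V\otimes L$ of the natural module with a simple module. Section 3 gives a way of substituting one chain into another. Suppose that the simple heads in a chain alternate between restricted modules and modules $L'\otimes V^{(1)}$ with $L'$ restricted. Tensor with the Frobenius twist $Y^{(1)}$ of a simple module. By Steinberg's tensor product theorem, heads of the first kind stay simple, while each head of the second kind acquires the whole submodule lattice of $V\otimes Y$.\footnote{The way in which a factor $V^{(1)}$ is carried to the next $p$-adic digit is familiar. For instance, Parshall and Scott \cite[\S6]{PS} use it to show that the composition length of $V\otimes L$ is unbounded for $SL_2$.} Proposition \ref{substitution} shows that these pieces fit into a single chain, so that lengths multiply.

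The chain so obtained no longer has restricted heads, so it cannot be used again in the same way. Section 4 removes this obstacle. Ringel duality turns the chain into a sequence of maps between tilting modules, and transposes the partitions. Donkin's tensor product theorem stretches the transposed partitions until their parts are distinct, and on transposing back they have become restricted.\footnote{This use of Ringel duality with the map $\lambda\mapsto p\lambda+(p-1)\delta$ is due to Erdmann \cite{E2}, who applied it to decomposition numbers. Here we must also keep track of morphisms and of the functor $V\otimes-$. Corollary \ref{rows} is a variant of the row removal principle of James \cite{J2}.} Section 5 combines the two operations. In each round the length of the chain is squared, while a linear measure of the size of the partitions is multiplied by about $p^2+1$. The resulting chains are then placed in an arbitrary block of large weight.

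Section 6 gives some consequences. There are Specht modules, and even single layers of their Jantzen filtrations, of stretched exponential Loewy length; see Corollary \ref{specht}. Theorem \ref{lie} shows that the restricted enveloping algebra $u(\mathfrak{gl}_N)$ has Loewy length at least $2^{N^{2\gamma}/12}$. By contrast, if $p$ is large compared with $N$, its regular projective indecomposable modules have Loewy length $N(N-1)+1$, by \cite{AK} and \cite{AJS}. No restriction on $p$ is made anywhere below.

\section{Some preliminaries}

Let $k$ be an algebraically closed field of characteristic $p>0$. All modules are finite dimensional. The transpose of a partition $\lambda$ is $\lambda'$, and $|\lambda|$ is the sum of its parts. The node in row $a$ and column $b$ has \emph{residue} $b-a\in\mathbb Z/p$. A partition is \emph{$p$-restricted} if $\lambda_s-\lambda_{s+1}<p$ for all $s\geq 1$. We use three related categories of representations.

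\smallskip
(1) Let $G=GL_m(k)$, with natural module $V=V_m$. The reference for this paragraph is \cite[Part II]{Jan}. Weights are elements of $\mathbb Z^m$, with standard basis $\epsilon_1,\dots,\epsilon_m$, and we put
\[
\delta_m=(m-1,\dots,1,0),\qquad \one_m=(1,\dots,1).
\]
For a dominant weight $\lambda$, let $L_m(\lambda)$, $\Delta_m(\lambda)$, $\nabla_m(\lambda)$ and $T_m(\lambda)$ be the simple, Weyl, induced and indecomposable tilting modules of highest weight $\lambda$. The subscript $m$ is often omitted. Partitions with at most $m$ parts are identified with the dominant weights having $\lambda_m\geq0$. The module $V\otimes\Delta(\lambda)$ has a filtration whose sections are the $\Delta(\lambda+\epsilon_s)$ with $\lambda+\epsilon_s$ dominant, and $\Delta(\lambda+\epsilon_1)$ is a submodule. Similarly, $V^*\otimes\Delta(\lambda)$ is filtered by the $\Delta(\lambda-\epsilon_s)$. Duals, tensor products and summands of tilting modules are tilting.

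Let $G_1$ be the Frobenius kernel, and let $X^{(1)}$ be the Frobenius twist of a module $X$. A dominant weight $\lambda$ is \emph{restricted} if $\lambda_s-\lambda_{s+1}<p$ for $s<m$. In that case $L(\lambda)$ is simple for $G_1$, and this $G_1$-module determines $\lambda$ up to a multiple of $p\one_m$. Also,
\begin{equation}\label{steinberg}
L(\lambda+p\nu)\cong L(\lambda)\otimes L(\nu)^{(1)}\qquad(\nu\text{ dominant}),
\end{equation}
and the functor $X\mapsto L(\lambda)\otimes X^{(1)}$ induces isomorphisms of submodule lattices. The Steinberg module is $\St=L((p-1)\delta_m)=T((p-1)\delta_m)$.

Write $[i]$, $i\in\mathbb Z/p$, for the standard basis of the free abelian group on $\mathbb Z/p$, and set $\cont(\lambda)=\sum_{s=1}^m[\lambda_s-s]$. By the linkage principle, every $G$-module is a direct sum of \emph{components}, on each of which $\cont$ takes a single value on the highest weights of composition factors. For partitions with at most $m$ parts, $\cont(\lambda)=\cont(\mu)$ if and only if $\lambda$ and $\mu$ have the same $p$-core. Partitions of the same size have the same $p$-core if and only if they have the same multiset of residues \cite[\S2.7]{JK}.

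\smallskip
(2) Let $\sP$ be the category of strict polynomial functors of bounded degree over $k$ with finite dimensional values \cite{FS}. Its objects of degree $d$ are the polynomial $GL_N$-modules of degree $d$, for any $N\geq d$. Let $I$ be the identity functor, and let $L_\lambda$ and $P_\lambda$ be the simple object labelled by a partition $\lambda$ and its projective cover. Evaluation on $k^m$ is, in each degree, multiplication by an idempotent of a Schur algebra \cite[\S6.5]{Gr}. It sends $I\otimes L_\lambda$ to $V_m\otimes L_m(\lambda)$ if $\lambda$ has at most $m$ parts.

The tensor products $\Gamma^\alpha=\Gamma^{\alpha_1}\otimes\Gamma^{\alpha_2}\otimes\cdots$ of divided powers are projective generators, and $\Hom(\Gamma^\alpha,F)$ is the $\alpha$-weight space of $F$. We say that $F$ has \emph{width at most $c$} if all coordinates of all its weights are at most $c$. It is equivalent that $\lambda_1\leq c$ for every composition factor $L_\lambda$.

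We use Donkin's theorem on Ringel duality \cite[\S3]{D} in the monoidal form given in \cite[\S4]{BEEO} and \cite[Thm. 4]{Br} (with quantum parameter $1$). The Schur category of those papers is the full subcategory of $\sP$ on the objects $\Gamma^\alpha$.

\begin{thm}\label{ringel}
Let $c\geq1$ and $W=V_c$. There is a $k$-linear monoidal functor $\Sigma$ from the projective objects of $\sP$ to the polynomial tilting modules for $GL_c$, with $\Sigma\Gamma^a=\Lambda^aW$. It is full and essentially surjective. A morphism is killed by $\Sigma$ if and only if it is a sum of morphisms which factor through objects $\Gamma^\alpha$ having some $\alpha_s>c$.
\end{thm}

It follows that a morphism killed by $\Sigma$ has zero composite with every morphism to an object of width at most $c$. It also follows that
\begin{equation}\label{labels}
\Sigma P_\lambda\cong T_c(\lambda')\quad\text{if }\lambda_1\leq c,\qquad \Sigma P_\lambda=0\quad\text{otherwise.}
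\end{equation}
Indeed, $\Gamma^\lambda$ is the direct sum of $P_\lambda$ and objects $P_\mu$ with $\mu$ strictly dominating $\lambda$. If $\lambda_1>c$, then $\Sigma\Gamma^\lambda=0$. If $\lambda_1\leq c$, then $\Sigma\Gamma^\lambda$ has $T_c(\lambda')$ as a summand, and $\Sigma P_\lambda$ is zero or indecomposable by fullness. Now use downward induction in the dominance order. In particular, if $\lambda_1,\mu_1\leq c$, a map $P_\mu\to P_\lambda$ is an isomorphism if and only if its image under $\Sigma$ is one.

\smallskip
(3) The blocks of $k\Sym_n$ are labelled by the $p$-cores $\zeta$ with $n=|\zeta|+pw$ for an integer $w\geq0$, the \emph{weight}. If $N\geq n$, the endomorphism algebra of the $GL_N$-module $V_N^{\otimes n}$ is $k\Sym_n$. Hence the sums of summands of $V_N^{\otimes n}$ form a category equivalent to that of projective $k\Sym_n$-modules. The indecomposable summands are the $T_N(\lambda)$ with $\lambda$ a $p$-regular partition of $n$, and $T_N(\lambda)$ corresponds to a projective module in the block labelled by the $p$-core of $\lambda$; see \cite[\S4]{E1}.

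\section{Some results on chains of submodules}

A sequence $(L_1,\dots,L_s)$ of simple modules is a \emph{word} for a module $X$ if there are submodules
\[
X\supseteq X_1\supsetneq X_2\supsetneq\cdots\supsetneq X_s
\]
such that $X_j$ has simple head $L_j$. Then $X_{j+1}\subseteq\rad X_j$, so $X$ has Loewy length at least $s$. All the \emph{letters} $L_j$ are composition factors of $X_1$, and so lie in one block. We often name letters by their highest weights.

Suppose that $X$ is a module for a finite dimensional algebra $A$ with radical $J$. (For a rational module, one can take for $A$ the image of the group algebra.) Let $P_j=Ae_j$ be the projective cover of $L_j$. Then $(L_1,\dots,L_s)$ is a word for $X$ if and only if there are maps
\begin{equation}\label{maps}
P_s\longrightarrow\cdots\longrightarrow P_1\longrightarrow X
\end{equation}
with nonzero composite, such that no map $P_{j+1}\to P_j$ is an isomorphism. In one direction, lift the surjections $P_j\to X_j$; in the other, take images. This condition says that $e_sJe_{s-1}J\cdots Je_1X\neq0$, which gives the following lemma at once.

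\begin{lem}\label{basic}
(a) A nonempty subsequence of a word is a word. A word for a subquotient of $X$ is a word for $X$.

(b) If $(L_1,\dots,L_s)$ is a word for $X$, then $(L_s^*,\dots,L_1^*)$ is a word for $X^*$.

(c) A sequence of partitions with at most $m$ parts is a word for $F\in\sP$ if and only if it is a word for the $GL_m$-module $F(k^m)$.
\end{lem}

For the rest of this section, fix $G=GL_m$ and a simple polynomial $G$-module $Y$. Let $\Theta$ be the exact functor $X\mapsto X\otimes Y^{(1)}$. If $a$ is a $p$-restricted partition with at most $m$ parts, then $\Theta L(a)$ is simple, by (\ref{steinberg}).

\begin{lem}\label{heads}
Let $a$ be a $p$-restricted partition with at most $m$ parts, and let $X$ be a homogeneous polynomial $G$-module of degree $|a|$.

(a) If $X$ has simple head $L(a)$, then its $G_1$-head is also $L(a)$, and $\Theta X$ has simple head $\Theta L(a)$. The same holds for socles.

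(b) Every submodule of $\Theta X$ with simple head $\Theta L(a)$ has the form $\Theta X'$ for a submodule $X'$ of $X$.
\end{lem}

\begin{proof}
Suppose that a composition factor $L(\mu)$ of $X$ has $L(a)$ as a $G_1$-constituent. Then $\mu=a+p\nu$ with $\nu$ dominant, and the coordinates of $\nu$ have sum zero. Since $\mu_m\geq0$ and $a_m<p$, we have $\nu_m\geq0$. Hence $\nu=0$ and $\mu=a$. In particular,
\begin{equation}\label{mult}
[\Theta X:\Theta L(a)]=[X:L(a)].
\end{equation}

(a) The $G_1$-head of $X$ is a quotient $G$-module, and is the direct sum of its $G_1$-isotypic components, which are $G$-stable. As $X$ has simple head, there is only one such component. By the first paragraph, all its composition factors are $L(a)$. Simple $G$-modules have no self-extensions, so the $G_1$-head is $L(a)$. The $G_1$-head of $\Theta X$ is therefore the simple $G$-module $\Theta L(a)$. Every semisimple quotient of $\Theta X$ is semisimple for $G_1$, so this is also the $G$-head. For socles, use contravariant duality.

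(b) Let $P$ and $\widetilde P$ be the projective covers of $L(a)$ and $\Theta L(a)$ in the category of polynomial $G$-modules. By (a), there is a surjection $\pi:\widetilde P\to\Theta P$. The map
\[
\Hom_G(P,X)\longrightarrow\Hom_G(\widetilde P,\Theta X),\qquad f\mapsto(\Theta f)\circ\pi,
\]
is injective, and hence bijective by (\ref{mult}). So every homomorphic image of $\widetilde P$ in $\Theta X$ has the form $\Theta(f(P))$.
\end{proof}

\begin{prop}\label{substitution}
Let $X$ be a homogeneous polynomial $G$-module having a word $(b^1,a^1,\dots,b^r,a^r)$ in which each $a^j$ is a $p$-restricted partition. For each $j$, let $u^j$ be a word for $\Theta L(b^j)$. Then the concatenation
\[
\bigl(u^1,\Theta L(a^1),\,u^2,\Theta L(a^2),\dots,u^r,\Theta L(a^r)\bigr)
\]
is a word for $\Theta X$.
\end{prop}

\begin{proof}
Let $B_1\supsetneq A_1\supsetneq\cdots\supsetneq B_r\supsetneq A_r$ be a chain realizing the given word. By Lemma \ref{heads}(a), $\Theta A_j$ has simple head $\Theta L(a^j)$. It is therefore enough to realize $u^j$ by a chain in $\Theta B_j$ whose last term properly contains $\Theta A_j$. Fix $j$ and drop it from the notation.

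Take a chain realizing $u$ in $\Theta L(b)=\Theta B/\Theta(\rad B)$. Lift its terms one after another to submodules of $\Theta B$, choosing each lift minimal and inside the previous one. Minimality ensures that the heads are unchanged. Let $Z$ be the last term of the lifted chain. Then $Z\not\subseteq\Theta(\rad B)$, while $A\subseteq\rad B$. So we need only show that $\Theta A\subseteq Z$.

Let $U$ be the largest submodule of $B$ with $\Theta U\subseteq Z$, and suppose that $A\not\subseteq U$. Choose a submodule $K$ of $B$ which is maximal subject to containing $U$ and not containing $A$. Every nonzero submodule of $B/K$ contains the image of $A$. Thus $B/K$ has simple socle, and this socle is a quotient of $A$, so it is $L(a)$. By Lemma \ref{heads}(a), $\Theta(B/K)$ has simple socle $\Theta L(a)$.

Since $K\subseteq\rad B$, the image of $Z$ in $\Theta(B/K)$ is nonzero, and so contains this socle. Hence $Z$ has a submodule with simple head $\Theta L(a)$ which is not contained in $\Theta K$. By Lemma \ref{heads}(b), that submodule is $\Theta X'$ for some $X'\subseteq B$. But then $X'\subseteq U\subseteq K$, a contradiction.
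\end{proof}

\section{Connections with tilting modules}

Let $c\geq1$ and $W=V_c$. A \emph{split chain for $GL_c$ over $\sigma$, with labels $\tau^1,\dots,\tau^s$,} consists of non-isomorphisms $g_j:T_c(\tau^{j+1})\to T_c(\tau^j)$, for $1\leq j<s$, and a map $h:W^*\otimes T_c(\tau^1)\to T_c(\sigma)$, such that
\[
h\circ(1\otimes g_1\cdots g_{s-1}):\ W^*\otimes T_c(\tau^s)\longrightarrow T_c(\sigma)
\]
is a split surjection. Here $\sigma$ and the $\tau^j$ are dominant weights. Tensoring a split chain with a power of the determinant gives another one. For a map $f:T\to W\otimes T'$, we write $f^\flat:W^*\otimes T\to T'$ for the adjoint map.

\begin{lem}\label{chaintoword}
Let $\lambda,\mu^1,\dots,\mu^s$ be partitions with first parts at most $c$. If there is a split chain for $GL_c$ over $\lambda'$ with labels $(\mu^1)',\dots,(\mu^s)'$, then $(\mu^1,\dots,\mu^s)$ is a word for $I\otimes L_\lambda$.
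\end{lem}

\begin{proof}
By Theorem \ref{ringel} and (\ref{labels}), the maps $g_j$ and the adjoint of $h$ lift to maps $P_{\mu^s}\to\cdots\to P_{\mu^1}\to I\otimes P_\lambda$. The lifts of the $g_j$ are not isomorphisms. Let $f$ be the composite, so that $(\Sigma f)^\flat$ is a split surjection. By (\ref{maps}), it suffices to show that $f$ has nonzero composite with $I\otimes P_\lambda\to I\otimes L_\lambda$.

Suppose not. Let $g:R\to P_\lambda$ be a map from a projective object with image $\rad P_\lambda$. Then $f=(1\otimes g)f_1$ for some $f_1$, and $(\Sigma f)^\flat=\Sigma g\circ(\Sigma f_1)^\flat$. Hence $\Sigma g$ is a split surjection. By fullness, there is a map $g':P_\lambda\to R$ with $\Sigma(gg')=1$. This is impossible, because $gg'$ is nilpotent and $\Sigma P_\lambda\neq0$.
\end{proof}

The converse needs a hypothesis, since $W^*$ is not a polynomial module. Every composition factor of $I\otimes L_\lambda$ is linked to a partition obtained by adding a node to $\lambda$. So, given a word for $I\otimes L_\lambda$, there is an $i\in\mathbb Z/p$ such that the multiset of residues of each letter is that of $\lambda$ together with $i$. We call $i$ the \emph{residue} of the word. Adding a node of residue $i$ to a partition replaces one term $[-i-1]$ by $[-i]$ in the value of $\cont$ on the transpose. Therefore, if $\mu$ is a letter and $\lambda_1,\mu_1\leq c$, then for $GL_c$ we have
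\begin{equation}\label{residue}
\cont(\mu')-\cont(\lambda')=[-i]-[-i-1].
\end{equation}
This equation determines $i$, even when $p=2$.

\begin{lem}\label{wordtochain}
Let $\lambda_1\leq c$, and let $F$ be a quotient of $I\otimes L_\lambda$ of width at most $c$. Let $(\mu^1,\dots,\mu^s)$ be a word for $F$, of residue $i$. Assume that either $\mu^s_1=c$ or $i\not\equiv c$ mod $p$. Then there is a split chain for $GL_c$ over $\lambda'$ with labels $(\mu^1)',\dots,(\mu^s)'$.
\end{lem}

\begin{proof}
Put $\tau=(\mu^s)'$, and let $E$ be the component of $W^*\otimes T(\tau)$ with the same value of $\cont$ as $\lambda'$. We first check that the tilting module $E$ is polynomial. If $\mu^s_1=c$, then $\tau_c>0$, so $T(\tau)$ is a polynomial module tensored with the determinant, and all of $W^*\otimes T(\tau)$ is polynomial. In general, a non-polynomial Weyl section of $W^*\otimes T(\tau)$ has highest weight $\beta-\epsilon_c$, where $\beta_c=0$ and $\cont(\beta)=\cont(\tau)$. Then
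\[
\cont(\tau)-\cont(\beta-\epsilon_c)=[-c]-[-c-1].
\]
By (\ref{residue}), this section does not belong to $E$ if $i\not\equiv c$.

Choose maps as in (\ref{maps}) for $F$, and lift the map $P_{\mu^1}\to F$ to $I\otimes P_\lambda$. Let $f:P_{\mu^s}\to I\otimes P_\lambda$ be the composite. It has nonzero image in $F$. Applying $\Sigma$ to these maps gives the required chain, provided that $(\Sigma f)^\flat$ is a split surjection.

Suppose that it is not. It factors as the projection to $E$ followed by a map $\varphi:E\to T(\lambda')$, which is not a split surjection either. Hence $\Sigma f=(1\otimes\varphi)\psi$ for a map $\psi:T(\tau)\to W\otimes E$. Since $E$ is polynomial, we may write $E=\Sigma R$, $\varphi=\Sigma g$ and $\psi=\Sigma f_1$. The map $g:R\to P_\lambda$ is not a split surjection, so its image lies in $\rad P_\lambda$. Thus $(1\otimes g)f_1$ has zero image in $F$. So does $f-(1\otimes g)f_1$, because it is killed by $\Sigma$ and $F$ has width at most $c$. This contradicts the choice of $f$.
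\end{proof}

Write $(c^t,\lambda)$ for the partition obtained by placing $t$ rows of length $c$ above $\lambda$.

\begin{cor}\label{rows}
Let $(\mu^1,\dots,\mu^s)$ be a word of residue $i$ for $I\otimes L_\lambda$. Suppose that $c>\lambda_1$ and $c\not\equiv i$ mod $p$. Then, for every $t\geq0$, the sequence $\bigl((c^t,\mu^1),\dots,(c^t,\mu^s)\bigr)$ is a word for $I\otimes L_{(c^t,\lambda)}$.
\end{cor}

\begin{proof}
Apply Lemma \ref{wordtochain} to $F=I\otimes L_\lambda$, tensor the split chain with $\det^t$, and apply Lemma \ref{chaintoword}.
\end{proof}

The next lemma is a case of Donkin's tensor product theorem. Its proof is given in \S7.

\begin{lem}\label{donkin}
Let $\nu\in\mathbb Z^c$ be dominant, with all coordinates between $0$ and $p-1$. Put $Q_\nu=T_c((p-1)\delta_c+\nu)$. Then, for every dominant weight $\tau$,
\[
Q_\nu\otimes T_c(\tau)^{(1)}\cong T_c\bigl((p-1)\delta_c+\nu+p\tau\bigr).
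\]
\end{lem}

\begin{prop}\label{stretch}
Put $\nu^+=(p-1)\one_c$ and $\nu^-=\nu^+-(p-1)\epsilon_c$. If there is a split chain for $GL_c$ over $\sigma$ with labels $\tau^j$, then there is one over $\widetilde\sigma$ with labels $\widetilde\tau^j$, where
\[
\widetilde\sigma=(p-1)\delta_c+\nu^++p\sigma,\qquad
\widetilde\tau^j=(p-1)\delta_c+\nu^-+p\tau^j .
\]
\end{prop}

\begin{proof}
The tilting module $W^*\otimes Q_{\nu^-}$ has highest weight $(p-1)\delta_c+\nu^+-p\epsilon_c$. By Lemma \ref{donkin}, there is therefore a split surjection
\[
\pi:W^*\otimes Q_{\nu^-}\longrightarrow Q_{\nu^+}\otimes(W^*)^{(1)}.
\]
Identify $T(\widetilde\sigma)$ with $Q_{\nu^+}\otimes T(\sigma)^{(1)}$, and $T(\widetilde\tau^j)$ with $Q_{\nu^-}\otimes T(\tau^j)^{(1)}$. Put $\widetilde g_j=1\otimes g_j^{(1)}$ and $\widetilde h=(1\otimes h^{(1)})\circ(\pi\otimes1)$. The $\widetilde g_j$ are not isomorphisms. Writing $g=g_1\cdots g_{s-1}$, we have
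\[
\widetilde h\circ(1\otimes\widetilde g_1\cdots\widetilde g_{s-1})
=\bigl(1\otimes(h\circ(1\otimes g))^{(1)}\bigr)\circ(\pi\otimes1),
\]
which is a composite of split surjections.
\end{proof}

\section{Proof of the main Loewy length result}

Put $q=p^2+1$ and $\gamma=\log2/(2\log q)$.

\begin{thm}\label{main}
Let $B$ be a block of weight $w\geq1$ of a symmetric group over $k$. Then
\[
2^{\,w^\gamma/6}\leq\LL(B)\leq(p^4w^2)!\,.
\]
In particular, for fixed $p$ and uniformly in $B$,
\[
\gamma-o(1)\leq\frac{\log\log\LL(B)}{\log w}\leq2+o(1)\qquad\text{as }w\to\infty .
\]
\end{thm}

By \cite{S1}, $B$ is Morita equivalent to a block of some $\Sym_n$ with
\[
n\leq p^2(p-1)^2(w-1)^2/4+pw\leq p^4w^2.
\]
This gives the upper bound. The lower bound takes up the rest of the section.

Let $m\geq3$. An \emph{oscillator} of \emph{rank} $m$ and \emph{order} $r$ is a partition $\lambda$ with at most $m-1$ parts, together with a word $(\mu^1,\dots,\mu^{2r-1})$ for $V_m\otimes L_m(\lambda)$ such that
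\[
\mu^j_m>0\quad\text{for odd }j,\qquad \mu^j_m=0\quad\text{for even }j.
\]
Its \emph{size} is $C=(p-1)(m-1)+p\lambda_1$. We first convert an oscillator into a word to which Proposition \ref{substitution} applies.

\begin{lem}\label{outer}
Suppose that there is an oscillator of rank $m$, order $r$ and size $C$. Put $M=(p-1)C+pm+2$. Then there are partitions $\kappa,\kappa^1,\dots,\kappa^{2r}$, each with at most $M-1$ parts, such that:

(1) $(\kappa^1,\dots,\kappa^{2r})$ is a word for $I\otimes L_\kappa$;

(2) $\kappa$ is $p$-restricted, and $\kappa_1=C+p-1$;

(3) $\kappa^j$ is $p$-restricted for even $j$, and $\kappa^j-p\epsilon_1$ is a $p$-restricted partition for odd $j$.
\end{lem}

\begin{proof}
\emph{Step 1. We move the oscillation from the last row to the first.} Work with $GL_m$, and let $\lambda$ and the $\mu^j$ be as above. For a weight $\beta$, put $\beta^*=(-\beta_m,\dots,-\beta_1)$. Set
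\[
\bar\lambda=\lambda^*+\lambda_1\one_m,\qquad \bar\mu^j=(\mu^{2r-j})^*+(\lambda_1+1)\one_m .
\]
Then $\bar\lambda$ is a partition with first part $\lambda_1$. Since $V^*\otimes\det=\Lambda^{m-1}V$, Lemma \ref{basic}(b) shows that $(\bar\mu^1,\dots,\bar\mu^{2r-1})$ is a word for $\Lambda^{m-1}V\otimes L(\bar\lambda)$.

Let $Z$ be the quotient of $V\otimes\St$ by $\Delta((p-1)\delta_m+\epsilon_1)$. It is filtered by the $\Delta((p-1)\delta_m+\epsilon_s)$ with $2\leq s\leq m$. So all coordinates of its weights are at most $(p-1)(m-1)$. Put
\[
b=(p-1)\delta_m+\epsilon_{m-1},\qquad a=(p-1)\delta_m+\epsilon_m .
\]
As $m\geq3$, the module $\Delta(b)$ is a section of $Z$. The last two coordinates of $b$ and $a$ are $(p,0)$ and $(p-1,1)$, and the others agree. Since $L_2(p-1,1)$ is a composition factor of $\Delta_2(p,0)$, passage to the Levi subgroup shows that $L(a)$ is a composition factor of $\Delta(b)$. Thus $(b,a)$ is a word for $Z$.

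The partitions $a$ and $b^0=b-p(1,\dots,1,0)$ are $p$-restricted. By (\ref{steinberg}),
\[
L(b)\otimes L(\bar\lambda)^{(1)}\cong L(b^0)\otimes\bigl(\Lambda^{m-1}V\otimes L(\bar\lambda)\bigr)^{(1)} .
\]
Proposition \ref{substitution}, with $Y=L(\bar\lambda)$, now shows that $Z\otimes L(\bar\lambda)^{(1)}$ has the word $(\xi^1,\dots,\xi^{2r})$, where
\[
\xi^j=b^0+p\bar\mu^j\quad(j<2r),\qquad \xi^{2r}=a+p\bar\lambda .
\]
We have $b^0_1=(p-1)(m-1)-p$. Hence $\xi^j_1=C-p\mu^{2r-j}_m$ for $j<2r$, and $\xi^{2r}_1=C$. That is,
\begin{equation}\label{firstrow}
\xi^j_1<C\quad\text{for odd }j,\qquad \xi^j_1=C\quad\text{for even }j.
\end{equation}

\emph{Step 2. We pass to a split chain.} Put $\xi=(p-1)\delta_m+p\bar\lambda$, so that $\xi_1=C$. Then $Z\otimes L(\bar\lambda)^{(1)}$ is a quotient of $V\otimes L_m(\xi)$, and all coordinates of its weights are at most $C$.

Let $F$ be the quotient of $I\otimes L_\xi$ by the subobject $K$ generated by a vector of the highest weight $\xi+\epsilon_1$. For large $N$, consider the sum of the weight spaces of $V_N\otimes L_N(\xi)$ with first coordinate $C+1$. It is the tensor product of a line with the sum of the weight spaces of $L_N(\xi)$ with first coordinate $C$. So it is a simple module for $GL_1\times GL_{N-1}$, by \cite[II.2.11]{Jan}. Thus $I\otimes L_\xi$ has just one composition factor with first part $C+1$, and this factor occurs in $K$. It follows that $F$ has width at most $C$.

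The module $K(k^m)$ is a quotient of $\Delta_m(\xi+\epsilon_1)$, so it maps to zero in $Z\otimes L(\bar\lambda)^{(1)}$. The latter is therefore a quotient of $F(k^m)$, and $(\xi^1,\dots,\xi^{2r})$ is a word for $F$ by Lemma \ref{basic}. Since $\xi^{2r}_1=C$, Lemma \ref{wordtochain} gives a split chain for $GL_C$ over $\sigma=\xi'$ with labels $\tau^j=(\xi^j)'$. All coordinates of $\sigma$ and of the $\tau^j$ lie between $0$ and $m$. By (\ref{firstrow}), $\tau^j_C=0$ if and only if $j$ is odd.

\emph{Step 3. We stretch the chain and transpose back.} Proposition \ref{stretch} gives a split chain for $GL_C$ over $\widetilde\sigma$ with labels $\widetilde\tau^j$. These weights are strictly decreasing, with coordinates between $0$ and $(p-1)C+pm=M-2$. Also $\widetilde\sigma_C>0$ and $\widetilde\tau^j_C=p\tau^j_C$.

Let $\eta$ and $\eta^j$ be the transposes of $\widetilde\sigma$ and $\widetilde\tau^j$. They have at most $M-2$ parts, and consecutive parts (including the zero parts) differ by at most $1$. Moreover,
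\[
\eta_1=C,\qquad \eta^j_1=C-1\quad\text{for odd }j,\qquad \eta^j_1=C\quad\text{for even }j.
\]
By Lemma \ref{chaintoword}, $(\eta^1,\dots,\eta^{2r})$ is a word for $I\otimes L_\eta$. Modulo $p$, we have $\widetilde\sigma_s-s\equiv-C-1$ for all $s\leq C$. The same congruence holds for $\widetilde\tau^j_s-s$ when $s<C$, while $\widetilde\tau^j_C-C\equiv-C$. By (\ref{residue}), the word has residue $C$.

\emph{Step 4. We add a first row.} Since $C+p-1>\eta_1$ and $C+p-1\not\equiv C$, Corollary \ref{rows} gives (1) with
\[
\kappa=(C+p-1,\eta),\qquad \kappa^j=(C+p-1,\eta^j).
\]
The difference between the first two parts is $p-1$ for $\kappa$, and for $\kappa^j$ with $j$ even. It is $p$ for $\kappa^j$ with $j$ odd. This proves (2) and (3).
\end{proof}

\begin{prop}\label{square}
Suppose that there is an oscillator of rank $m$, order $r$ and size $C$. Then there is one of rank $M=(p-1)C+pm+2$ and order $r^2$, whose size $\widehat C$ satisfies $\widehat C+4\leq q(C+4)$.
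\end{prop}

\begin{proof}
By Lemma \ref{basic}(c), the word $(\mu^1,\dots,\mu^{2r-1})$ of the given oscillator is a word for $I\otimes L_\lambda$. Choose $c\in\{\lambda_1+1,\lambda_1+2\}$ not congruent to its residue. Put
\[
\lambda^+=(c^{M-m},\lambda),\qquad \mu^{i+}=(c^{M-m},\mu^i),\qquad Y=L_M(\lambda^+).
\]
By Corollary \ref{rows}, $(\mu^{1+},\dots,\mu^{(2r-1)+})$ is a word for $V_M\otimes Y$. The $M$th coordinate of $\lambda^+$ is $0$, and that of $\mu^{i+}$ is $\mu^i_m$.

Take $\kappa$ and the $\kappa^j$ from Lemma \ref{outer}, and work with $GL_M$. For odd $j$, (\ref{steinberg}) gives
\[
L(\kappa^j)\otimes Y^{(1)}\cong L(\kappa^j-p\epsilon_1)\otimes(V_M\otimes Y)^{(1)} .
\]
This module therefore has the word with letters $\kappa^j-p\epsilon_1+p\mu^{i+}$, for $1\leq i\leq2r-1$. The $M$th coordinates $p\mu^i_m$ of these letters are alternately positive and zero, and the first and last are positive. For even $j$, the module $L(\kappa^j)\otimes Y^{(1)}$ is simple. Its highest weight $\kappa^j+p\lambda^+$ has $M$th coordinate zero.

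Apply Proposition \ref{substitution} to $X=V_M\otimes L(\kappa)$. Since $\kappa$ is $p$-restricted, we obtain a word of length $2r^2$ for
\[
V_M\otimes L(\kappa)\otimes Y^{(1)}\cong V_M\otimes L(\kappa+p\lambda^+).
\]
The $M$th coordinates of its letters are alternately positive and zero, beginning with a positive one. The partition $\kappa+p\lambda^+$ has at most $M-1$ parts. Deleting the last letter therefore gives an oscillator of rank $M$ and order $r^2$.

Finally, $(p-1)m+p\lambda_1=C+p-1$ and $c\leq\lambda_1+2$. Hence
\begin{align*}
\widehat C&=(p-1)(M-1)+p(C+p-1+pc)\\
&\leq(p-1)^2C+pC+p\bigl((p-1)m+p\lambda_1\bigr)+3p^2-1\\
&=qC+4p^2-p-1,
\end{align*}
and so $\widehat C+4\leq q(C+4)$.
\end{proof}

\begin{cor}\label{exist}
For every $t\geq0$, there is an oscillator of order $2^{2^t}$ whose size $C_t$ satisfies $C_t+4\leq2q^{t+1}$.
\end{cor}

\begin{proof}
The $GL_2$-module $V_2\otimes L_2(p-1,0)=T_2(p,0)$ is uniserial, with composition factors of highest weights $(p-1,1)$, $(p,0)$, $(p-1,1)$. These form a word of residue $-1$. Corollary \ref{rows} allows us to add one row of length $p$. The result is an oscillator of rank $3$ and order $2$, with $\lambda=(p,p-1,0)$. Its size satisfies $C_0+4=p^2+2p+2\leq2q$. Now apply Proposition \ref{square} repeatedly.
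\end{proof}

It remains to place these words in a given block.

\begin{lem}\label{anyblock}
Suppose that $I\otimes L_\lambda$ has a word of length $s$ whose letters have at most $m$ parts, and put $c=\lambda_1+1$. Then every block $B$ of a symmetric group of weight $w\geq(c+1)(c+m+1)$ has $\LL(B)\geq s$.
\end{lem}

\begin{proof}
Choose maps as in (\ref{maps}). As $I\otimes L_\lambda$ has width at most $c$, the composite of the maps between the projective objects is not killed by $\Sigma$. So there are non-isomorphisms
\[
T_c(\tau^s)\longrightarrow\cdots\longrightarrow T_c(\tau^1)
\]
with nonzero composite. The $\tau^j$ are partitions of a common size, with parts at most $m$.

Let $\zeta$ be the $p$-core of $B$, and put $n=|\zeta|+pw$. Let $\nu\in\mathbb Z^c$ be the decreasing rearrangement of the least non-negative residues mod $p$ of the numbers $\zeta_{i+1}-i+c$, for $1\leq i\leq c$. Let $d$ be the least integer with $pd>\zeta_{c+2}$, and put
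\[
\theta^j=(p-1)\delta_c+\nu+p(\tau^j+d\one_c).
\]
Apply the functor $T\mapsto Q_\nu\otimes(T\otimes\det^d)^{(1)}$. By Lemma \ref{donkin}, we obtain non-isomorphisms $T_c(\theta^s)\to\cdots\to T_c(\theta^1)$ with nonzero composite. With $R=p(c+m+1)$, we have
\[
\zeta_{c+2}<\theta^j_c<\cdots<\theta^j_1<\zeta_{c+2}+R .
\]
Since $\theta^j_i-(i+1)\equiv\nu_i-c-1$ mod $p$, the choice of $\nu$ gives
\begin{equation}\label{samecore}
\sum_{i=1}^c[\theta^j_i-(i+1)]=\sum_{i=1}^c[\zeta_{i+1}-(i+1)].
\end{equation}

Define
\[
x=\zeta_1+pw-\sum_{i=1}^c(\theta^j_i-\zeta_{i+1}),\qquad
\omega^j=(x,\theta^j_1,\dots,\theta^j_c,\zeta_{c+2},\zeta_{c+3},\dots).
\]
The number $x$ does not depend on $j$. As $pw\geq(c+1)R$, we have
\[
x\geq\zeta_1+pw-cR\geq\zeta_1+R>\theta^j_1.
\]
A $p$-core is $p$-regular, so $\omega^j$ is a $p$-regular partition of $n$. By (\ref{samecore}), $x\equiv\zeta_1$ mod $p$. Hence $\cont(\omega^j)=\cont(\zeta)$ in any large rank, and $\omega^j$ has $p$-core $\zeta$.

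We lift the maps by Donkin's truncation argument \cite[\S1]{D}. Take $N=n+c+2$, and let $H=GL_1\times GL_c\times GL_{N-c-1}$. Consider polynomial $GL_N$-modules $X$ of degree $n$ all of whose weights $\beta$ satisfy
\[
\beta_1\leq x,\qquad\beta_1+\cdots+\beta_{c+1}\leq x+|\theta^1| .
\]
These include the $T_N(\omega^j)$. Let $X^H$ denote, in this proof only, the sum of the weight spaces for which both inequalities are equalities. This defines an exact functor to $H$-modules. It sends $\Delta_N(\beta)$ and $\nabla_N(\beta)$ to the corresponding modules for $H$ if both equalities hold for $\beta$, and to zero otherwise \cite[II.5.21]{Jan}.

Suppose that $X$ has a Weyl filtration and $X'$ has a good filtration. Then
\[
\Hom_{GL_N}(X,X')\longrightarrow\Hom_H(X^H,(X')^H)
\]
is surjective. This is clear for a Weyl module and an induced module, and it follows in general by induction, since both sides are exact on such filtrations. Therefore $T_N(\omega^j)^H$ is a tilting module with local endomorphism ring, and so
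\[
T_N(\omega^j)^H\cong{\det}^x\boxtimes T_c(\theta^j)\boxtimes T_{N-c-1}(\zeta_{c+2},\zeta_{c+3},\dots).
\]
Tensor our maps with the identity maps of the two outer factors, and lift them. We obtain non-isomorphisms $T_N(\omega^s)\to\cdots\to T_N(\omega^1)$ with nonzero composite. By \S2(3), these are $s-1$ non-isomorphisms between projective indecomposable $B$-modules. Hence $(\rad B)^{s-1}\neq0$.
\end{proof}

We can now complete the proof of Theorem \ref{main}. If $w<4q^2$, then $w^\gamma<6$, and the lower bound holds because $B$ is not semisimple. Otherwise, let $t\geq0$ be the largest integer with $4q^{2t+2}\leq w$. Take the oscillator of order $2^{2^t}$ from Corollary \ref{exist}, with rank $m$ and partition $\lambda$. For $c=\lambda_1+1$, we have $c+m+1\leq C_t+4\leq2q^{t+1}$. So Lemma \ref{anyblock} applies, and
\[
\LL(B)\geq2\cdot2^{2^t}-1\geq2^{2^t}.
\]
As $q\geq5$, we have $w<4q^{2t+4}<q^{2t+5}$. Thus $w^\gamma<2^{t+5/2}<6\cdot2^t$, and the theorem follows. \qed

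\section{Further consequences}

The principal block of $k\Sym_n$ has weight $\lfloor n/p\rfloor$. Theorem \ref{main} therefore gives the next result.

\begin{cor}\label{group}
For all $n$, we have $2^{\lfloor n/p\rfloor^\gamma/6}\leq\LL(k\Sym_n)\leq n!$.
\end{cor}

\begin{cor}\label{specht}
For every $n\geq1$, some Specht module $S^\lambda$ for $k\Sym_n$ has Loewy length at least $n^{-2}\,2^{\lfloor n/p\rfloor^\gamma/6}$. Some layer of its Jantzen filtration has Loewy length at least $(2n^3)^{-1}2^{\lfloor n/p\rfloor^\gamma/6}$.
\end{cor}

\begin{proof}
The function $\lambda\mapsto\sum_s\lambda_s^2$ is strictly increasing in the dominance order, and takes at most $n^2$ values on partitions of $n$. Filter $k\Sym_n$ by the values of this function on the shapes of the elements of Murphy's cellular basis \cite[Ch. 3]{Ma}. Each section is a direct sum of cell modules, which are the duals of Specht modules. Loewy length is subadditive, so the first assertion follows from Corollary \ref{group}.

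For the second, it suffices to show that the Jantzen filtration has at most $2n$ nonzero layers. Let $S$ be the Specht lattice over $\mathbb Z_{(p)}$, and let $S^\#$ be its dual lattice for the standard form. The $j$th term of the filtration is the image of $S\cap p^jS^\#$ in $S/pS$. Let $y$ be the signed sum over the column stabilizer $D$ of a $\lambda$-tableau, and let $e\in S$ be the corresponding polytabloid. Then $yu=\langle u,e\rangle e$ for all $u\in\mathbb Q\otimes S$; see \cite[\S4]{J1}. So the central element $\sum_{g\in\Sym_n}gyg^{-1}$ maps $S^\#$ into $S$. Taking traces, it acts as the scalar $n!\,|D|/\dim S^\lambda$, whose $p$-adic valuation is at most $2(n-1)$. Hence the $j$th term is zero for $j\geq2n-1$.
\end{proof}

\begin{thm}\label{lie}
For $N\geq2$, the restricted enveloping algebra of $\mathfrak{gl}_N(k)$ satisfies
\[
2^{\,N^{2\gamma}/12}\leq\LL(u(\mathfrak{gl}_N))\leq p^{N^2}.
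\]
\end{thm}

\begin{proof}
The upper bound is the dimension. If $N<2q^2$, then $N^{2\gamma}<12$, and the lower bound holds because $u(\mathfrak{gl}_N)$ is not semisimple. Otherwise, let $t\geq0$ be the largest integer with $2q^{t+2}\leq N$.

Apply Lemma \ref{outer} to the oscillator of order $r=2^{2^t}$ constructed in Corollary \ref{exist}. The integer $M$ in that lemma is the rank of the next oscillator, so $M\leq C_{t+1}+1\leq N$. By Lemma \ref{basic}, the $p$-restricted partitions $\kappa^2,\kappa^4,\dots,\kappa^{2r}$ form a word for $V_N\otimes L_N(\kappa)$. Let $X_1\supsetneq\cdots\supsetneq X_r$ be a chain realizing it. By Lemma \ref{heads}(a), each $X_j$ has simple $G_1$-head, so $X_{j+1}$ lies in the $G_1$-radical of $X_j$. Modules for $G_1$ are the same as modules for $u(\mathfrak{gl}_N)$, and so $\LL(u(\mathfrak{gl}_N))\geq2^{2^t}$. Finally, $N<2q^{t+3}<q^{t+7/2}$, which gives $N^{2\gamma}<2^{t+7/2}<12\cdot2^t$.
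\end{proof}

\begin{rems}\label{final}
(a) We have not tried to optimize $\gamma$. By Corollary \ref{group}, all limit points of $\log\log\LL(k\Sym_n)/\log n$ lie in the interval $[\gamma,1]$. We do not know whether this ratio converges, or whether $\LL(k\Sym_n)$ grows exponentially in $n$.

(b) Theorem \ref{main} concerns large weight in a fixed characteristic. Its lower bound is trivial when $w<p$, so it has no bearing on Martin's conjecture.
\end{rems}

\section{Appendix}

This section proves Lemma \ref{donkin}. The argument is a standard one, included to make clear that no assumption on $p$ is needed. We may suppose that $c\geq2$.

By \cite[Prop. 2.1]{D} (see also \cite[II.E.9]{Jan}), the module $Q_\nu\otimes T(\tau)^{(1)}$ is tilting. It is indecomposable if $Q_\nu$ is indecomposable for the Frobenius kernel of $SL_c$. Its highest weight is the one stated in the lemma, so it is enough to check this last condition.

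Let $Q$ be the component of $\St\otimes T(\nu)$ with the same value of $\cont$ as $(p-1)\delta_c+\nu$. It is a tilting module with that highest weight. Every weight $\beta$ of $T(\nu)$ has all its coordinates between $0$ and $p-1$. So $(p-1)\delta_c+\beta$ is dominant, and
\[
\cont((p-1)\delta_c+\beta)=\sum_{s=1}^c[\beta_s-c].
\]
This equals $\cont((p-1)\delta_c+\nu)$ only when $\beta$ is a permutation of $\nu$. Applying Brauer's formula twice, we find that
\begin{equation}\label{character}
\ch Q=\sum_{\beta\in\Sym_c\nu}\ch\Delta((p-1)\delta_c+\beta)=\ch\St\cdot\sum_{\beta\in\Sym_c\nu}e^\beta .
\end{equation}

Now restrict to $G=SL_c$. Let $T$ be its diagonal torus, $\rho$ the half sum of the positive roots, and $w_0$ the longest element of the Weyl group. As a summand of $\St\otimes T(\nu)$, the module $Q$ is projective for $G_1T$. We use the following facts about the projective indecomposable $G_1T$-modules $\widehat Q_1(\mu)$, from \cite[II.11.3--11.7]{Jan}.

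\smallskip
(1) Each $\widehat Q_1(\mu)$ is indecomposable for $G_1$. It is filtered by baby Verma modules, whose characters have the form $\ch\St\cdot e^\beta$.

(2) If $\mu=\mu^0+p\mu^1$ with $\mu^0$ restricted, then $\widehat Q_1(\mu)$ has highest weight $2(p-1)\rho+w_0\mu^0+p\mu^1$.

(3) If $\mu$ is restricted, the character of $\widehat Q_1(\mu)$ is invariant under the Weyl group.

\smallskip
The highest weight of $Q$ is $(p-1)\rho+\nu$. By (2), $Q$ has the summand $\widehat Q_1(\mu)$ with $\mu=(p-1)\rho+w_0\nu$, and this weight $\mu$ is restricted. By (1) and (3), the character of this summand is $\ch\St$ times a Weyl group invariant sum of terms $e^\beta$, one of which is $e^\nu$. Comparison with (\ref{character}) shows that $Q=\widehat Q_1(\mu)$. Thus $Q$ is indecomposable for $G_1$. In particular $Q=Q_\nu$, and the lemma is proved. \qed

\end{document}
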